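\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\setlist{noitemsep,topsep=1.5mm}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ext}{ext}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\setR{\mathbb{R}}
\let\leq\leqslant
\let\geq\geqslant

\title{A nearly single-exponential $\chi$-bound for outerstring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outerstring graphs are the intersection graphs of curves drawn in a half-plane and attached to its boundary by one end.
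Rok and Walczak showed that such a graph with clique number $\omega$ has chromatic number $2^{O(2^{\omega(\omega-1)/2})}$.
We reduce this bound to $2^{O(\omega\log\omega)}$.
To our knowledge, the previous bounds were doubly exponential even for grounded straight-line segments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

A curve in the upper half-plane is \emph{grounded} if it starts on the horizontal axis and never returns to it.
An \emph{outerstring graph} has a finite family of grounded curves as its vertex set, two curves being adjacent when they have a common point.
As usual, $\chi$ and $\omega$ stand for the chromatic number and the clique number, and a class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$.

Rok and Walczak \cite{RW19} proved that outerstring graphs are $\chi$-bounded, with $\chi=2^{O(2^{\omega(\omega-1)/2})}$.
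We remove one exponentiation from this estimate.

\begin{mainthm}
Every outerstring graph with clique number\/ $\omega$ has chromatic number at most
\[
f(\omega)=(400\,\omega^3)^{22\omega}=2^{O(\omega\log\omega)}.
\]
\end{mainthm}

We have made no attempt to optimize the constants.

\subsection*{Coloring grounded curves}

Several special cases preceded the theorem of Rok and Walczak.
Gy\'arf\'as \cite{Gya85} gave an exponential bound for circle graphs, which Kostochka and Kratochv\'il \cite{KK97} improved and extended to polygon-circle graphs.
McGuinness \cite{McG96} obtained $\chi=2^{O(4^\omega)}$ for grounded L-shapes.
A result of Suk \cite{Suk14} gives $\chi=2^{O(5^\omega)}$ for grounded segments, and one of Laso\'n, Micek, Pawlik, and Walczak \cite{LMPW14} gives $\chi=2^{O(2^\omega)}$ for grounded curves that pairwise meet at most once.
Without grounding there is no bound at all, even for triangle-free families of segments \cite{PKK+14}.

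Polynomial bounds have since been found for some subclasses.
For circle graphs, Davies and McCarty \cite{DM21} proved $\chi=O(\omega^2)$, and Davies \cite{Dav22} reached the optimal order $\omega\log\omega$.
Together with a reduction of Krawczyk and Walczak \cite{KW17}, this gives $\chi=O(\omega^3\log\omega)$ for interval filament graphs.
Davies, Krawczyk, McCarty, and Walczak \cite{DKMW-L} proved $\chi\leq 17\omega^4$ for grounded L-shapes and conjectured a polynomial bound for grounded segments.
The bounds that their survey records for grounded segments and for grounded curves meeting pairwise at most once are doubly exponential, so our theorem improves these as well.

The qualitative result of \cite{RW19} has also been generalized.
As explained in \cite{DKMW-vis}, it follows, with a much weaker bound, from a theorem of Scott and Seymour \cite{SS20} on induced subdivisions.
Hickingbotham, Illingworth, Micek, and Walczak \cite{HIMW} recently characterized the $\chi$-bounded classes that are closed under induced minors.
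We know of no earlier improvement of the quantitative result, and the doubly exponential bound is still the one quoted in \cite{FHS}.

\subsection*{Corollaries and the remaining gap}

Two consequences drawn in \cite{RW19} inherit the new bound.
First, suppose that each curve of a family meets a fixed line in a single point, where it crosses the line or ends.
Color the pieces on either side separately, reserving an extra color for an absent piece, and give each curve the resulting pair of colors.
This shows that $\chi\leq(f(\omega)+1)^2$.
Second, given $n\geq 2$ curves that are $x$-monotone, apply this to the curves meeting a vertical line that leaves at most $n/2$ curves strictly on each side, and recurse on the two sides with a shared set of new colors.
This shows that $\chi\leq 2^{O(\omega\log\omega)}\log n$.

We do not decide whether outerstring graphs admit a polynomial bound.
The best lower bound known to us is $\binom{\omega+1}{2}$, due to Krawczyk and Walczak \cite{KW17}.

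\section{Preliminaries}

We identify the horizontal axis with $\setR$ and write $b(c)$ for the \emph{basepoint} of a grounded curve $c$, that is, its end on the axis.
A \emph{family} is a finite set of grounded curves with distinct basepoints.
Every outerstring graph can be represented by such a family \cite[Section~2]{RW19}.
Cliques, $\chi$, and $\omega$ of a family are those of its intersection graph.
For a family $\cF$ and a set $I\subseteq\setR$, put $b(\cF)=\{b(c)\colon c\in\cF\}$ and $\cF[I]=\{c\in\cF\colon b(c)\in I\}$.
The curves in $\cF[I]$ are \emph{based in} $I$.
For $I,I'\subseteq\setR$, we write $I<I'$ if every point of $I$ is smaller than every point of $I'$.
We put $[m]=\{1,\ldots,m\}$.

As in \cite{RW19}, a \emph{cap-curve} is a simple arc $\gamma$ in the closed upper half-plane that meets the axis exactly in its two ends.
Its complement in the half-plane has a bounded component $\inte\gamma$, which meets the axis in the open interval between these ends, and an unbounded component $\ext\gamma$.

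Apart from Dilworth's theorem \cite{Dil50}, the only result that we import is the following dichotomy.
It rests on the distance layering method of Gy\'arf\'as \cite{Gya85}.

\begin{lemma}[{Rok and Walczak \cite[Lemma~5]{RW19}}]
\label{lem:rw}
Let\/ $k\geq 2$ and\/ $\alpha,\beta\geq 1$ be integers, and let\/ $\cF$ be a family with\/ $\omega(\cF)\leq k$ and\/ $\chi(\cF)>2(k\alpha+\beta)$.
Then some\/ $\cH\subseteq\cF$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have\/ $\chi(\cH)>\alpha$.
There are a cap-curve\/ $\gamma$ and a set\/ $\cU$ of pairwise disjoint initial parts of curves in\/ $\cF$, each ending on\/ $\gamma$ and otherwise contained in\/ $\inte\gamma$, such that each curve in\/ $\cH$ lies in\/ $\inte\gamma$ and intersects a member of\/ $\cU$.
\item We have\/ $\chi(\cH)>\beta$, and each curve in\/ $\cH$ intersects a curve\/ $s\in\cF$ with\/ $b(s)<\min b(\cH)$ or\/ $b(s)>\max b(\cH)$.
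\end{enumerate}
\end{lemma}

\noindent
The statement in \cite{RW19} also assumes some bound on the chromatic numbers of neighborhoods.
That bound is arbitrary and does not enter the conclusion, so it is no restriction.

We translate both outcomes into statements about intervals.
A \emph{shadow} on a family $\cH$ is a map $J$ that assigns to each $v\in\cH$ an open, possibly unbounded, interval $J(v)$ containing $b(v)$, so that $J(u)\cap J(v)\neq\emptyset$ whenever $u$ and $v$ intersect.
Let $\emptyset\neq\cH\subseteq\cF$.
An \emph{inner support} of $\cH$ in $\cF$ consists of a shadow $J$ on $\cH$ and a family $\cS\subseteq\cF\setminus\cH$ such that for every $v\in\cH$,
\begin{itemize}
\item $J(v)$ contains a point of $b(\cS)$,
\item $v$ intersects every $s\in\cS$ with $b(s)\in J(v)$.
\end{itemize}
A \emph{left support} of $\cH$ in $\cF$ consists of a shadow $J$ on $\cH$ and a map $s\colon\cH\to\cF\setminus\cH$ such that for all $u,v\in\cH$,
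\begin{itemize}
\item $s(u)$ intersects $u$, and $b(s(u))<\min b(\cH)$,
\item if $b(u)\in J(v)$, then $v$ intersects $u$ or $s(u)$.
\end{itemize}
Here every curve is considered to intersect itself.
A \emph{right support} is defined in the same way, but with $b(s(u))>\max b(\cH)$.

\begin{lemma}
\label{lem:support}
Let\/ $k\geq 2$ and\/ $\alpha\geq 1$ be integers, and let\/ $\cF$ be a family with\/ $\omega(\cF)\leq k$.
If every subfamily with an inner, left, or right support in\/ $\cF$ has chromatic number at most\/ $\alpha$, then\/ $\chi(\cF)\leq 5k^2\alpha$.
\end{lemma}

\begin{proof}
We begin with a general way to produce a shadow on a family $\cH$.
Let $T\subset\setR$ be finite, and suppose that for each $t\in T$ we have a curve $\nu_t$ through $t$ and two plane sets $L_t$ and $R_t$ such that
\begin{itemize}
\item $L_t\cap R_{t'}=\emptyset$ whenever $t\leq t'$,
\item a curve $v\in\cH$ disjoint from $\nu_t$ lies in $L_t$ if $b(v)<t$ and in $R_t$ if $b(v)>t$.
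\end{itemize}
Let $J(v)$ be the component of $\setR\setminus\{t\in T\colon v\cap\nu_t=\emptyset\}$ that contains $b(v)$.
If $J(u)<J(v)$, then $t=\sup J(u)$ and $t'=\inf J(v)$ satisfy $t\leq t'$, $u\subseteq L_t$, and $v\subseteq R_{t'}$, so $u\cap v=\emptyset$.
Thus $J$ is a shadow.
Moreover, $v$ intersects $\nu_t$ for every $t\in T\cap J(v)$.

Now suppose that $\chi(\cF)>5k^2\alpha$.
Then Lemma~\ref{lem:rw} applies with $\beta=2k^2\alpha$.

In its first outcome, let $T=b(\cU)$, let $\nu_t$ be the member of $\cU$ based at $t$, and let $L_t$ and $R_t$ be the left and the right component of $\inte\gamma\setminus\nu_t$.
As the members of $\cU$ are pairwise disjoint, the two conditions above hold, and we get a shadow $J$.
Each $v\in\cH$ intersects some $\nu_{t'}$, and hence also every $\nu_t$ with $t$ between $b(v)$ and $t'$, so $t'\in J(v)$.
Let $\cS=\cF[T]$.
The curves in $\cS$ meet $\gamma$, so they are not in $\cH$.
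Therefore $(J,\cS)$ is an inner support of $\cH$, which is impossible as $\chi(\cH)>\alpha$.

In the second outcome, we may assume by symmetry that there is $\cH_0\subseteq\cF$ with $\chi(\cH_0)>k^2\alpha$ all of whose curves intersect members of $\cS=\{s\in\cF\colon b(s)<\min b(\cH_0)\}$.
We use the cap-curves that \cite{RW19} associates with such a pair.
Follow $v\in\cH_0$ from its basepoint to the first point $p(v)$ on a curve of $\cS$, and call one such curve $s(v)$.
Let $v'$ be the part of $v$ strictly before $p(v)$; it avoids all curves in $\cS$.
Let $\nu(v)$ be the cap-curve made of $v'$ and the initial part of $s(v)$ ending at $p(v)$.

Write $u<_1v$ if $b(u)<b(v)$ and $u'\cap v'=\emptyset$.
In that case $u'$ avoids $\nu(v)$ and $v'$ avoids $\nu(u)$, so $u'\subseteq\inte\nu(v)$ and $v'\subseteq\ext\nu(u)$.
Hence $u<_1v<_1w$ implies that $\nu(v)$ separates $u'$ from $w'$, and so $<_1$ is a partial order.
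Its antichains are cliques.
By Dilworth's theorem, it has a chain $\cH_1$ with $\chi(\cH_1)>k\alpha$.

For $u,v\in\cH_1$, write $u<_2v$ if $b(u)<b(v)$ and $\ext\nu(v)\subseteq\ext\nu(u)$.
This is a partial order.
We claim that $u<_2v$ whenever $b(u)<b(v)$ and the curves $s(u)$ and $s(v)$ are disjoint or equal.
Walk along $\nu(u)$, starting at $b(u)$.
The part $u'$ lies in $\inte\nu(v)$.
If $s(u)\cap s(v)=\emptyset$, then the walk never meets $\nu(v)$.
If $s(u)=s(v)$, then it first meets $\nu(v)$ while following $s(v)$ towards its basepoint, and it stays on $\nu(v)$ from then on.
In both cases, the connected unbounded set $\ext\nu(v)$ avoids $\nu(u)$, which proves the claim.
Thus $s$ maps each antichain of $<_2$ injectively to a clique, and Dilworth's theorem gives a chain $\cH_2$ of $<_2$ with $\chi(\cH_2)>\alpha$.

Apply the general construction to $\cH_2$ with $T=b(\cH_2)$, taking $\nu_t=\nu(u)$, $L_t=\inte\nu(u)$, and $R_t=\ext\nu(u)$ for $t=b(u)$.
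Since $\nu(u)\subseteq u\cup s(u)$, the resulting shadow and the map $s$ form a left support of $\cH_2$.
This is again a contradiction.
\end{proof}

No further topology will be needed.
A \emph{division} is a partition of $\setR$ into non-empty intervals $B_1<\cdots<B_n$, called \emph{blocks}.
The blocks $B_2,\ldots,B_{n-1}$ are \emph{interior}, and the blocks $B_3,\ldots,B_{n-2}$ are \emph{central}.
Two curves are \emph{distant} if the indices of the blocks in which they are based differ by at least $3$.
We will construct divisions greedily from left to right, an idea that goes back to McGuinness \cite{McG96}.

\begin{lemma}
\label{lem:distant}
Let\/ $(B_1,\ldots,B_n)$ be a division and\/ $\cH$ be a family.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If\/ $J$ is a shadow on\/ $\cH$, and curves\/ $u\in\cH[B_a]$ and\/ $v\in\cH[B_c]$ with\/ $c\geq a+3$ intersect, then\/ $B_{a+1}\subseteq J(u)$ or\/ $B_{c-1}\subseteq J(v)$.
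\item If no two distant curves in\/ $\cH$ intersect, then\/ $\chi(\cH)\leq 3\max_a\chi(\cH[B_a])$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there were points $x\in B_{a+1}\setminus J(u)$ and $y\in B_{c-1}\setminus J(v)$, then $b(u)<x<y<b(v)$ would force $J(u)\cap J(v)=\emptyset$.
For the second statement, color each $\cH[B_a]$ from one of three disjoint palettes, chosen according to $a$ modulo $3$.
\end{proof}

\section{Proof}

\subsection*{Setup}

The case $\omega\leq 1$ is trivial, so it suffices to prove the following.

\begin{mainthm}[rephrased]
Let\/ $k\geq 2$ and\/ $M=400k^3$.
Every non-empty family\/ $\cG$ with\/ $\omega(\cG)\leq k$ satisfies\/ $\chi(\cG)\leq M^{22k}$.
\end{mainthm}

We fix $k$, $M$, and $\cG$.
From now on, all families are subfamilies of $\cG$.

Lemma~\ref{lem:support} lets us pass to a supported subfamily at the price of a factor polynomial in $k$.
We will show, in effect, that only $O(k)$ steps of this price are needed altogether.
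The supports met along the way are recorded in three independent structures, called an \emph{inner}, a \emph{left}, and a \emph{right frame}.
The proof in \cite{RW19} is an induction on $k$, and its whole construction starts over each time the clique number drops by one.
A frame, in contrast, survives the passage to any subfamily.
We abandon a frame with $m$ levels only when the current family is based in a single block of its division, and by then the clique number has dropped by at least $m/2$ since the frame was started (Lemmas \ref{lem:inner-clique} and~\ref{lem:left-clique}).
This drop pays for the lost levels.

To keep the accounts, we give each frame a \emph{cost} and combine the costs into a potential $\Phi$, with $\Phi(\cG)\leq 22k$.
We then prove $\chi\leq M^\Phi$ by induction on $\Phi$ (Lemma~\ref{lem:main}).
The induction step adds a level to one of the frames (Lemmas \ref{lem:inner-step} and~\ref{lem:left-step}).
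For left and right frames, it needs one more operation, which we call \emph{freezing} (Lemma~\ref{lem:freeze}).

\subsection*{Inner frames}

An \emph{inner frame} of a non-empty family $\cF$, with $m\geq 0$ levels, consists of
\begin{itemize}
\item a family $\cE\supseteq\cF$ and subfamilies $\cS_1,\ldots,\cS_m\subseteq\cE\setminus\cF$, no two of which share a member,
\item shadows $J_1,\ldots,J_m$ on $\cF$,
\item sets $P$ and $Q$ with $P\cup Q=[m]$, and a division $(B_1,\ldots,B_n)$.
\end{itemize}
For $D\subseteq[m]$, a \emph{$D$-clique} is a clique that consists of one curve from $\cS_i$ for each $i\in D$.
We require the following.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} If $v\in\cF$, $s\in\cS_i$, and $b(s)\in J_i(v)$, then $v$ intersects $s$.
\item\label{I2} For each interior block, some $P$-clique and some $Q$-clique are based in that block.
\item\label{I3} Each $v\in\cF$ is based in a central block $B_a$ and satisfies
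\[
\{i\in[m]\colon B_{a+1}\subseteq J_i(v)\}=P,\qquad\{i\in[m]\colon B_{a-1}\subseteq J_i(v)\}=Q.
\]
\end{enumerate}
The \emph{cost} of the frame is $5\omega(\cE)-3m+|P|+|Q|$, which is at least $5\omega(\cE)-2m$.
A \emph{trivial} inner frame has $m=0$, $\cE=\cF$, and a division that puts the basepoints of $\cF$ into distinct central blocks.
Its cost is $5\omega(\cF)$.

\begin{lemma}
\label{lem:inner-clique}
If\/ $B_a$ is a block of an inner frame of\/ $\cF$ and\/ $\cF[B_a]\neq\emptyset$, then
\[
\omega(\cF[B_a])\leq\omega(\cE)-\max(|P|,|Q|)\leq\omega(\cE)-m/2.
\]
In particular, $|P|,|Q|\leq k-1$, and the cost of the frame is positive.
\end{lemma}

\begin{proof}
The block $B_a$ is central, so by \ref{I2} a $P$-clique is based in $B_{a+1}$.
Its members are not in $\cF$, and they intersect all curves in $\cF[B_a]$ by \ref{I3} and \ref{I1}.
The same holds for a $Q$-clique based in $B_{a-1}$.
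\end{proof}

\subsection*{Left and right frames}

A subfamily $\cA\subseteq\cH$ is \emph{$t$-robust in $\cH$} if for every set of at most $t$ curves in $\cH$, some curve in $\cA$ is disjoint from all of them.
In particular, such an $\cA$ is non-empty.

A \emph{left frame} of a non-empty family $\cF$, with $m\geq 0$ levels, consists of
\begin{itemize}
\item families $\cH_0\supseteq\cH_1\supseteq\cdots\supseteq\cH_m\supseteq\cF$, with a left support $(J_i,s_i)$ of $\cH_i$ in $\cH_{i-1}$ for each $i\in[m]$,
\item a set $L\subseteq[m]$ of \emph{active} indices, the other indices in $[m]$ being \emph{frozen},
\item a family $\cZ_i\subseteq\cH_i$ for each frozen $i$, and a division $(B_1,\ldots,B_n)$.
\end{itemize}
A \emph{pattern} is a sequence $(\cA_1,\ldots,\cA_m)$ such that $\cA_i$ is $(k+1)$-robust in $\cH_i$ for active $i$ and $k$-robust in $\cH_i$ for frozen $i$, and
\begin{equation}
\label{eq:pattern}
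b(\cA_i)\subseteq J_i(s_j(u))\qquad\text{whenever }1\leq i<j\leq m\text{ and }u\in\cA_j.
\end{equation}
The right-hand side is defined because $s_j(u)\in\cH_{j-1}\subseteq\cH_i$.
We require the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} All curves $s_i(u)$ with $i\in[m]$ and $u\in\cH_i$ are based in $B_1$.
\item\label{L2} For each interior block $B_a$, there is a pattern $(\cA_1^a,\ldots,\cA_m^a)$ with $b(\cA_i^a)\subseteq B_a$ for active $i$ and $\cA_i^a=\cZ_i$ for frozen $i$.
\item\label{L3} We have $b(\cZ_i)\subseteq J_i(v)$ for every frozen $i$ and every $v\in\cF$.
\item\label{L4} Each $v\in\cF$ is based in a central block $B_a$, and there is $c\in\{a-1,a+1\}$ such that at most $m/2$ active indices $i$ satisfy $B_c\not\subseteq J_i(v)$.
\end{enumerate}
The \emph{cost} of the frame is $8\omega(\cH_0)-2m+|L|$.
A \emph{trivial} left frame has $m=0$, $\cH_0=\cF$, and a division that puts the basepoints of $\cF$ into distinct central blocks.
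Its cost is $8\omega(\cF)$.
\emph{Right frames} are the mirror images of left frames.

The next argument is a variant of the extraction of a clique from a bracket system in \cite[Lemma~7]{RW19}.

\begin{lemma}
\label{lem:left-clique}
Consider a left frame of\/ $\cF$, a pattern\/ $(\cA_1,\ldots,\cA_m)$, a set\/ $D\subseteq[m]$, and a family\/ $\cX\subseteq\cF$ such that\/ $b(\cA_i)\subseteq J_i(v)$ for all\/ $i\in D$ and\/ $v\in\cX$.
Then\/ $\omega(\cX)\leq\omega(\cH_0)-|D|$.
In particular, $m\leq\omega(\cH_0)\leq k$, and the cost of the frame is positive.
\end{lemma}

\begin{proof}
Start with a maximum clique $\cK$ of $\cX$.
We go through the indices $i\in D$ in decreasing order, each time adding to $\cK$ a curve $s_i(u_i)$ with $u_i\in\cA_i$.
When $i$ is reached, $\cK$ is a clique in $\cH_i$, so $|\cK|\leq k$.
By robustness, some $u_i\in\cA_i$ is disjoint from all curves in $\cK$.
Every $v\in\cK$ satisfies $b(u_i)\in J_i(v)$: by assumption if $v\in\cX$, and by \eqref{eq:pattern} if $v$ was added earlier.
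As $v$ avoids $u_i$, it intersects $s_i(u_i)$.
The latter curve lies in $\cH_{i-1}\setminus\cH_i$, so it enlarges the clique.
We end with a clique of size $\omega(\cX)+|D|$ in $\cH_0$.

For the last statement, take $\cX=\emptyset$ and $D=[m]$.
A pattern exists by \ref{L4} and \ref{L2}.
\end{proof}

\subsection*{The potential}

For a non-empty family $\cF$, let $\rho_{\mathrm I}(\cF)$, $\rho_{\mathrm L}(\cF)$, and $\rho_{\mathrm R}(\cF)$ be the minimum costs of an inner, a left, and a right frame of $\cF$, respectively.
Put
\[
\Phi(\cF)=\omega(\cF)+\rho_{\mathrm I}(\cF)+\rho_{\mathrm L}(\cF)+\rho_{\mathrm R}(\cF).
\]
The four terms are positive integers.
None of them increases when we pass to a non-empty subfamily, because a frame of $\cF$ is also a frame of that subfamily, of the same cost.
The trivial frames show that $\Phi(\cG)\leq(1+5+8+8)k=22k$.
The theorem therefore reduces to the following statement.

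\begin{lemma}
\label{lem:main}
Every non-empty family\/ $\cF\subseteq\cG$ satisfies\/ $\chi(\cF)\leq M^{\Phi(\cF)}$.
\end{lemma}

We use induction on $\Phi(\cF)$.
For the rest of the paper, fix a non-empty family $\cF$, assume Lemma~\ref{lem:main} for all non-empty families of smaller potential (if there are any), and put $\xi=M^{\Phi(\cF)-1}\geq 1$.
The induction hypothesis is used in two forms.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If one of the four terms of $\Phi$ is smaller for a subfamily $\cX\subseteq\cF$ than for $\cF$ by at least $d\geq 1$, then $\chi(\cX)\leq\xi/M^{d-1}$.
\item\label{H2} For each $v\in\cF$, the curves in $\cF$ that intersect $v$, including $v$, have chromatic number at most $2\xi$.
\end{enumerate}
The second follows from the first, as these curves without $v$ have clique number less than $\omega(\cF)$.
Whenever we bound the chromatic number of a subfamily by exhibiting a frame, we tacitly assume that the subfamily is non-empty.

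\subsection*{Inner supports}

We treat the simpler kind of support first.

\begin{lemma}
\label{lem:inner-step}
If\/ $\cH$ has an inner support in\/ $\cF$, then\/ $\chi(\cH)\leq 80k\xi$.
\end{lemma}

\begin{proof}
Take an inner frame of $\cF$ of minimum cost, with the notation above.
If it has no levels, we may take it to be trivial.
We claim that
\begin{equation}
\label{eq:inner-block}
\chi(\cF[B_a])\leq\xi\qquad\text{for every block }B_a.
\end{equation}
For $m=0$, the family $\cF[B_a]$ has at most one curve.
For $m\geq 1$, Lemma~\ref{lem:inner-clique} shows that its trivial inner frame costs at most $5\omega(\cE)-5m/2<\rho_{\mathrm I}(\cF)$, so \ref{H1} applies.

Let $(J_{m+1},\cS_{m+1})$ be an inner support of $\cH$ in $\cF$.
Put $P^+=P\cup\{m+1\}$ and $Q^+=Q\cup\{m+1\}$.
We merge blocks from left to right to form a new division $(C_1,\ldots,C_N)$.
A new block that starts with $B_p$ ends with $B_r$, where $r$ is least such that $p+2\leq r\leq n$ and $B_{r-1}$ contains a point of $b(\cS_{m+1})$.
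If there is no such index, we take $r=n$.

Consider a new block $C=B_p\cup\cdots\cup B_r$.
If it is not the last one, then some $s\in\cS_{m+1}$ is based in $B_{r-1}$.
Since $s\in\cF$, conditions \ref{I1}--\ref{I3} show that $s$ extends a $P$-clique based in $B_r$ and a $Q$-clique based in $B_{r-2}$.
Thus a $P^+$-clique and a $Q^+$-clique are based in $C$.

Whether or not $C$ is last, the (possibly empty) interval $I=B_{p+1}\cup\cdots\cup B_{r-2}$ contains no point of $b(\cS_{m+1})$.
For $v\in\cH[I]$, the interval $J_{m+1}(v)$ does contain such a point, and so it contains the nearest one to the left of $I$ or the nearest one to the right of $I$.
Hence every curve in $\cH[I]$ intersects one of at most two fixed curves of $\cF$.
By \ref{H2}, and by \eqref{eq:inner-block} for the at most three other old blocks in $C$, we get
\begin{equation}
\label{eq:inner-new}
\chi(\cH[C])\leq 4\xi+3\xi=7\xi.
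\end{equation}

For a curve $v\in\cH$ based in a central new block $C_c$, define
\[
P(v)=\{i\in[m+1]\colon C_{c+1}\subseteq J_i(v)\},\qquad Q(v)=\{i\in[m+1]\colon C_{c-1}\subseteq J_i(v)\}.
\]
If $J_i(v)$ contains $C_{c+1}$, then it contains the old block following the one in which $v$ is based.
So \ref{I3} gives $P(v)\subseteq P^+$, and likewise $Q(v)\subseteq Q^+$.
We split $\cH$ into three parts.

The first part consists of the curves based in the at most four new blocks that are not central.
By \eqref{eq:inner-new}, it needs at most $28\xi$ colors.

The second part consists of the other curves $v$ with $P(v)\cup Q(v)\neq[m+1]$.
Fix $i\in[m+1]$.
By Lemma~\ref{lem:distant}\,(1) for $J_i$ and the new division, no two distant curves with $i\notin P(v)\cup Q(v)$ intersect.
By Lemma~\ref{lem:distant}\,(2), these curves need at most $21\xi$ colors.
Since $m+1\leq 2k-1$, the second part needs at most $21(2k-1)\xi$ colors.

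The remaining curves fall into classes according to the pair $(P',Q')=(P(v),Q(v))$.
Each class has an inner frame with $m+1$ levels, formed by $\cE$, the families $\cS_i$ and shadows $J_i$ for $i\in[m+1]$, the sets $P'$ and $Q'$, and the new division.
Indeed, $\cS_{m+1}\subseteq\cF\setminus\cH$ shares no member with the class or with $\cS_1,\ldots,\cS_m$.
Condition \ref{I1} for $i=m+1$ is a property of the support, \ref{I2} holds because $P'\subseteq P^+$ and $Q'\subseteq Q^+$, and \ref{I3} holds by the definition of the class.
This frame costs $\rho_{\mathrm I}(\cF)-1-d$, where $d=|P^+\setminus P'|+|Q^+\setminus Q'|$.
By \ref{H1}, the class needs at most $\xi/M^d$ colors.
Summing over all $P'\subseteq P^+$ and $Q'\subseteq Q^+$ gives at most
\[
\xi\,(1+1/M)^{|P^+|+|Q^+|}\leq\xi\,(1+1/M)^{2k}\leq 2\xi.
\]
Altogether, $\chi(\cH)\leq(42k+9)\xi\leq 80k\xi$.
\end{proof}

\subsection*{Freezing}

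In this subsection and the next, we fix a left frame of $\cF$ of minimum cost, together with patterns as in \ref{L2}.
If the frame has no levels, we take it to be trivial.

\begin{lemma}
\label{lem:left-block}
Every block\/ $B_a$ satisfies\/ $\chi(\cF[B_a])\leq\xi$.
If\/ $m\geq 1$, then\/ $\chi(\cF[B_a])\leq\xi/M^{m-1}$.
\end{lemma}

\begin{proof}
For $m=0$, the family $\cF[B_a]$ has at most one curve, so let $m\geq 1$.
For each $v\in\cF[B_a]$, choose $c$ as in \ref{L4}, and let $D$ consist of all frozen indices and the active indices $i$ with $B_c\subseteq J_i(v)$.
Then $|D|\geq m/2$.
The pairs $(c,D)$ divide $\cF[B_a]$ into at most $2^{m+1}$ classes.
By \ref{L2} and \ref{L3}, Lemma~\ref{lem:left-clique} applies to each class $\cX$ with the pattern of $B_c$, and it gives $\omega(\cX)\leq\omega(\cH_0)-m/2$.
So a trivial left frame of $\cX$ costs at most $8\omega(\cH_0)-4m\leq\rho_{\mathrm L}(\cF)-2m$.
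By \ref{H1}, we have $\chi(\cF[B_a])\leq 2^{m+1}\xi/M^{2m-1}\leq\xi/M^{m-1}$.
\end{proof}

When we add a level, the difficult curves will be those whose shadows reach far to the left.
For a non-empty set $D\subseteq L$ and an interior block $B_p$, let
\[
\cX(D,p)=\{v\in\cF[B_{p+1}\cup\cdots\cup B_n]\colon B_p\subseteq J_i(v)\text{ for all }i\in D\}.
\]
We bound the chromatic number of this family by freezing the indices in $D$.

\begin{lemma}
\label{lem:freeze}
For all such\/ $D$ and\/ $p$, we have\/ $\chi(\cX(D,p))\leq 5\xi/M^{|D|-1}$.
\end{lemma}

\begin{proof}
We use downward induction on $|D|$.
Put $\cX=\cX(D,p)$ and $\eta=\xi/M^{|D|-1}$, and assume that $\cX\neq\emptyset$.
Let $q$ be the largest index with $p<q\leq n-1$ for which some $w\in\cX$ satisfies
\begin{equation}
\label{eq:witness}
B_q<J_h(w)\qquad\text{for all }h\in L\setminus D.
\end{equation}
If there is no such index, let $q=p$.
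Note that $q=n-1$ when $D=L$.

First consider a curve $v\in\cX[B_a]$ with $a\geq q+3$.
There are no such curves when $D=L$.
Since $a\leq n-2$, the choice of $q$ provides $h\in L\setminus D$ for which $B_{q+1}<J_h(v)$ fails.
Then $B_{q+2}\subseteq J_h(v)$.
For $i\in D$, the interval $J_i(v)$ contains $B_p$ and $b(v)$, so it also contains $B_{q+2}$.
Thus $v\in\cX(D\cup\{h\},q+2)$.
There are at most $k$ choices of $h$, so by induction these curves need at most $5k\eta/M\leq\eta$ colors.

Next, the curves in $\cX$ based in $B_q$, $B_{q+1}$, or $B_{q+2}$ (where these blocks exist) need at most $3\eta$ colors, by Lemma~\ref{lem:left-block} and because $|D|\leq m$.

It remains to show that $\cY=\cX[B_{p+1}\cup\cdots\cup B_{q-1}]$ satisfies $\chi(\cY)\leq\eta$.
By \ref{H1}, it suffices to find a left frame of $\cY$ of cost $\rho_{\mathrm L}(\cF)-|D|$.
We may assume that $\cY\neq\emptyset$, so that $q>p$ and a curve $w$ as in \eqref{eq:witness} exists.
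Keep the families $\cH_i$, their supports, and the families $\cZ_i$ already defined.
Let the new set of active indices be $L\setminus D$, and put
\[
\cZ_i=\{u\in\cA_i^p\colon u\cap w=\emptyset\}\qquad\text{for }i\in D.
\]
As $\cA_i^p$ is $(k+1)$-robust in $\cH_i$ and $w\in\cH_i$, the family $\cZ_i$ is $k$-robust in $\cH_i$.
Merge $B_1,\ldots,B_{p-1}$ into one block and $B_{q+1},\ldots,B_n$ into another, so that the interior blocks become $B_p,\ldots,B_q$.
Conditions \ref{L1} and \ref{L4} are inherited.
So is \ref{L3} for $i\notin L$, while for $i\in D$ it holds because $b(\cZ_i)\subseteq B_p\subseteq J_i(v)$ for all $v\in\cX$.

To verify \ref{L2}, let $p\leq a\leq q$, and in the pattern of $B_a$ replace $\cA_i^a$ by $\cZ_i$ for each $i\in D$.
We check \eqref{eq:pattern} for the resulting sequence and a pair $i<j$.
\begin{itemize}
\item If $i,j\notin D$, then it is inherited from the old pattern of $B_a$.
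\item If $i,j\notin L\setminus D$, then it is inherited from the old pattern of $B_p$, as $\cZ_i\subseteq\cA_i^p$ and $\cZ_j\subseteq\cA_j^p$.
\item Let $i\in D$, $j\in L\setminus D$, and $u\in\cA_j^a$.
The interval $J_i(s_j(u))$ contains $b(\cA_i^a)$, which suffices if $a=p$.
If $a>p$, then this interval contains a point of $B_a$ and, by \ref{L1}, a point of $B_1$.
So it contains $B_p\supseteq b(\cZ_i)$.
\item Let $i\in L\setminus D$, $j\in D$, and $u\in\cZ_j$.
Since $b(u)\in B_p\subseteq J_j(w)$ and $w$ avoids $u$, the curve $w$ intersects $s_j(u)$.
Both $w$ and $s_j(u)$ belong to $\cH_i$, so $J_i(s_j(u))$ meets $J_i(w)$.
By \eqref{eq:witness}, $J_i(s_j(u))$ thus contains a point to the right of $B_q$, and by \ref{L1} it contains a point of $B_1$.
So it contains $B_a\supseteq b(\cA_i^a)$.
\end{itemize}
These cases are exhaustive.
We have obtained a left frame of $\cY$ with the same $\cH_0$ and $m$ and with $|D|$ fewer active indices, as required.
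\end{proof}

\subsection*{Left and right supports}

We can now add a level to a left frame.

\begin{lemma}
\label{lem:left-step}
If\/ $\cH$ has a left or right support in\/ $\cF$, then\/ $\chi(\cH)\leq 80k\xi$.
\end{lemma}

\begin{proof}
The two cases are mirror images, so let $(J_{m+1},s_{m+1})$ be a left support of $\cH$ in $\cF$.
It is also a left support of $\cH$ in $\cH_m$.
Put $\cH_{m+1}=\cH$ and $L^+=L\cup\{m+1\}$.

We merge blocks from left to right to form a new division $(C_1,\ldots,C_N)$.
The block $C_1$ ends with the old block that contains $\min b(\cH)$.
Suppose that a later new block starts with $B_p$.
For $p+2\leq r\leq n$, let
\[
\cA(p,r)=\{u\in\cH[B_{p+2}\cup\cdots\cup B_r]\colon B_{p+1}\not\subseteq J_i(u)\text{ for all }i\in L\}.
\]
The new block ends with $B_r$, where $r$ is least such that $\cA(p,r)$ is $(k+1)$-robust in $\cH$.
If there is no such index, we take $r=n$.
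We claim that
\begin{equation}
\label{eq:left-new}
\chi(\cH[C])\leq 10k\xi\qquad\text{for every new block }C.
\end{equation}
The family $\cH[C_1]$ is based in one old block, so Lemma~\ref{lem:left-block} applies to it.
Let $C=B_p\cup\cdots\cup B_r$ be a later block.
By the same lemma, the curves of $\cH[C]$ based in $B_p$, $B_{p+1}$, or $B_r$ need at most $3\xi$ colors.
Any other curve in $\cH[C]$ belongs to $\cX(\{i\},p+1)$ for some $i\in L$ or to $\cA(p,r-1)$.
Curves of the former kind need at most $5k\xi$ colors, by Lemma~\ref{lem:freeze}.
Since $\cA(p,r-1)$ is not $(k+1)$-robust in $\cH$, each of its curves intersects one of at most $k+1$ fixed curves of $\cH$, so it needs at most $2(k+1)\xi$ colors, by \ref{H2}.
The sum is $(7k+5)\xi\leq 10k\xi$, which proves \eqref{eq:left-new}.

Consider the families $\cH_0,\ldots,\cH_{m+1}$ with their supports, the set $L^+$ of active indices, the old families $\cZ_i$, and the new division.
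Condition \ref{L1} holds by the choice of $C_1$, and \ref{L3} holds for all curves in $\cH$.
For \ref{L2}, let $C=B_p\cup\cdots\cup B_r$ be an interior new block.
Then $B_p$ is an interior old block and $\cA(p,r)$ is $(k+1)$-robust in $\cH$.
We claim that
\[
\bigl(\cA_1^p,\ldots,\cA_m^p,\cA(p,r)\bigr)
\]
is a pattern; its active members are clearly based in $C$.
Only \eqref{eq:pattern} with $j=m+1$ needs checking, so let $u\in\cA(p,r)$ and $s=s_{m+1}(u)$.
If $i$ is frozen, then $b(\cZ_i)\subseteq J_i(s)$ by \ref{L3} for the old frame, because $s\in\cF$.
If $i\in L$, then $J_i(u)$ misses a point of $B_{p+1}$ and contains the point $b(u)$ to the right of $B_{p+1}$, so $B_p<J_i(u)$.
The interval $J_i(s)$ meets $J_i(u)$, because $s$ intersects $u$, and it contains $b(s)\in C_1$.
Hence it contains $B_p\supseteq b(\cA_i^p)$, as claimed.

Let $\cH'$ consist of the curves in $\cH$ that satisfy \ref{L4} for the new data.
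These data form a left frame of $\cH'$ of cost
\[
8\omega(\cH_0)-2(m+1)+|L|+1=\rho_{\mathrm L}(\cF)-1,
\]
so $\chi(\cH')\leq\xi$ by \ref{H1}.

Let $\cH''$ consist of the curves in $\cH\setminus\cH'$ based in central new blocks.
Suppose that $u\in\cH''[C_a]$ and $v\in\cH''[C_c]$ with $c\geq a+3$.
More than $(m+1)/2$ indices $i\in L^+$ satisfy $C_{a+1}\not\subseteq J_i(u)$, and more than $(m+1)/2$ satisfy $C_{c-1}\not\subseteq J_i(v)$.
Some index satisfies both, so $u$ and $v$ are disjoint by Lemma~\ref{lem:distant}\,(1).
Lemma~\ref{lem:distant}\,(2) and \eqref{eq:left-new} now give $\chi(\cH'')\leq 30k\xi$.

The remaining curves of $\cH$ are based in at most four new blocks, so they need at most $40k\xi$ colors.
Altogether, $\chi(\cH)\leq(70k+1)\xi\leq 80k\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemmas \ref{lem:inner-step} and~\ref{lem:left-step}, the hypothesis of Lemma~\ref{lem:support} holds with $\alpha=80k\xi$.
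Therefore
\[
\chi(\cF)\leq 5k^2\cdot 80k\xi=M\xi=M^{\Phi(\cF)}.
\]
This completes the induction, and with it the proof of the theorem.
\end{proof}

\end{document}
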